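\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Instability and longevity of gap solitons\\ in grating superstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the stability of gap solitons (GSs) in the coupled-mode model of a Bragg grating with periodically modulated chirp and reflectivity. Simulations have indicated that the chirp modulation supports stable GSs in two bandgaps, Nos.~$0$ and $-1$, and in no others. We prove two theorems that change this picture. First, in the infinite chirp-modulated grating every quiescent GS is unstable, whatever its bandgap, energy and number of peaks, with the possible exception of a single frequency. Each remote open bandgap contributes an unstable eigenvalue, whose asymptotic form is found. Second, for almost all modulation amplitudes, each of the infinitely many open bandgaps carries a family of GSs of small energy $E$ whose growth rate does not exceed $\exp(-c/E)$. Thus any number of long-lived species coexist at equal energy.
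\end{abstract}

\section{Introduction and the model}

A long-period modulation written on top of a fiber Bragg grating (BG) turns it into a superstructure \cite{Eggleton}. The modulation opens side bandgaps next to the central one, and the Kerr nonlinearity populates them with gap solitons (GSs) \cite{Broderick}. Their stability is a delicate matter, because the Hamiltonian of the coupled-mode equations is unbounded in both directions. Even in the uniform BG, about half of the soliton family has oscillatory instabilities \cite{BPZ}.

The standard model of the superstructure \cite{Yagasaki,MM} is
\begin{equation}\label{CME}
\begin{aligned}
iu_t+iu_x+\kappa(x)v+m(x)u+\left(|v|^2+\tfrac12|u|^2\right)u&=0,\\
iv_t-iv_x+\kappa(x)u+m(x)v+\left(|u|^2+\tfrac12|v|^2\right)v&=0.
\end{aligned}
\end{equation}
Here $\kappa=1-\varepsilon\cos kx$ is the local reflectivity, and $m=\mu\cos kx$, with $\mu\ge0$, is the local chirp. The period is $L=2\pi/k$, and the energy is $E=\int(|u|^2+|v|^2)\,dx$.

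Stable GSs were reported for $\mu=0$ in Ref.~\cite{Yagasaki}. Mayteevarunyoo and Malomed \cite{MM} explored the case $\mu>0$. They found stable single-peak GSs in gap $0$, stable double-peak GSs and 4-peak complexes in gap $-1$, and bistability between the two gaps. The solitons they computed in all other gaps were unstable. For weak modulation, the existence of GSs was established by the Melnikov and averaging methods \cite{MWY}. To our knowledge, all conclusions about stability in Eqs.~(\ref{CME}) have been numerical.

The closest analytical work concerns the Schr\"odinger equation with a periodic potential. Pelinovsky, Sukhorukov and Kivshar \cite{PSK} showed, by formal small-amplitude expansions, that a GS binds internal modes near other band edges, and that these modes cause instability when they overlap with the inverted spectrum. They also found exponentially small translational eigenvalues. Weak oscillatory instabilities of GSs previously regarded as stable were computed in Ref.~\cite{KZA}. Spectral stability of small solitons has been proved for Dirac equations with constant coefficients and a scalar nonlinearity \cite{BC}, where there is only one gap.

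In this work we prove that the resonance identified in Ref.~\cite{PSK} is unavoidable in Eqs.~(\ref{CME}), at any amplitude of the soliton and of the modulation. The main difficulty is to show that the resonant coupling does not vanish. Conditions of this kind are usually assumed or checked numerically; here the condition is proved for all solitons, without knowledge of their shape. We also prove that the instability is exponentially weak for a family of GSs in every open gap.

The results are stated in Section 2. The instability is established in Section 3, and the long-lived solitons are constructed in Section 4.

\section{Stationary solutions and their stability}

\subsection{The framework of the analysis}

Let $\sigma_1,\sigma_3$ be Pauli matrices, and let $\langle\cdot\rangle$ be the average over a period. The linear part of Eqs.~(\ref{CME}) is $i\psi_t=H\psi$, where $\psi=(u,v)$ and $H=-i\sigma_3\partial_x-\kappa\sigma_1-m$. The equation $H\psi=z\psi$ reads
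\begin{equation}\label{lin}
\psi'=\cA(z)\psi,\qquad \cA(z)=i\sigma_3(z+m+\kappa\sigma_1).
\end{equation}
We use the following standard facts \cite{BES,DM}. The monodromy matrix obeys
\begin{equation}\label{Masym}
M(z)=e^{izL\sigma_3}+o\big(e^{L|\Im z|}\big),\qquad |z|\to\infty,
\end{equation}
uniformly in the starting point. With $\tau=\frac12\operatorname{tr}M$, the bands consist of the real $z$ with $|\tau|\le1$. The zeros of $\tau^2-1$, called \emph{edges}, are real and come in pairs. The $n$-th pair lies at $nk/2+o(1)$ and bounds gap No.~$n$, of center $z_n$ and width $g_n$. The edges of an open gap are simple zeros. A closed gap is a double zero, at which $M=\pm I$. Off the bands, the Floquet solutions behave as $e^{\mp\nu(z)x}$, where $\nu(z)=\nu(z^*)>0$ and, by Eq.~(\ref{Masym}), $\nu(z)=|\Im z|+o(1)$.

By a GS we mean a nonzero solution $\Phi(x)e^{-i\omega t}$, with $\Phi=(U,V)$ vanishing at infinity and $\omega$ inside an open gap. It decays as $e^{-\nu_0|x|}$, where $\nu_0=\nu(\omega)$. The quantities $|U|^2-|V|^2$ and $\arg(UV)$ do not depend on $x$, so a constant phase rotation gives $V=U^*$. We call such fields \emph{real}. Then
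\begin{equation}\label{stat}
(H-\omega)\Phi=\tfrac32UV\Phi=W\Phi,\qquad
W=W[\Phi]=\begin{pmatrix}UV&U^2/2\\V^2/2&UV\end{pmatrix}.
\end{equation}
Substituting $\psi=e^{-i\omega t}(\Phi+ae^{-i\lambda t}+\sigma_1b^*e^{i\lambda^*t})$ and linearizing, we obtain
\begin{equation}\label{eig}
(H-\omega-\lambda)a=W(2a+b),\qquad (H-\omega+\lambda)b=W(a+2b).
\end{equation}
We refer to $a$ and $b$ as the \emph{signal} and the \emph{idler}. They are interchanged by $\lambda\to-\lambda$. Since $W$ decays, the nonreal spectrum consists of eigenvalues. The \emph{growth rate} $\gamma$ is the supremum of $\Im\lambda$ over the spectrum. Below, $c$ and $C$ denote positive constants, and $h=\omega+m$.

\subsection{Results}

\begin{theorem}\label{T1}
Let $k>0$, and assume that
\begin{equation}\label{hyp}
\mu>0,\quad\omega\ne\frac{\mu\varepsilon}{1+\varepsilon^2/2};
\qquad\text{or}\qquad
\mu=0,\quad\varepsilon\ne0,\quad 2\omega/k\notin\mathbb Z .
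\end{equation}
Then infinitely many gaps are open. For every GS of frequency $\omega$ there are $C>0$ and an integer $p\ge0$ such that each open gap with large $|n|$ gives rise to an eigenvalue $\lambda_n$ of Eqs.~(\ref{eig}), with
\begin{equation}\label{rate}
\Re\lambda_n=z_n-\omega+O(g_n),\qquad \Im\lambda_n=(C+o(1))\,g_n|n|^{-p}>0 .
\end{equation}
The GS is also orbitally unstable in $H^1(\mathbb R)$ under the full equations (\ref{CME}).
\end{theorem}

For pure chirp modulation, only $\omega=0$ is left out. In particular, the theorem covers the single-peak, double-peak and 4-peak solitons throughout the intervals $0.55<\omega<0.82$ and $-1.17<\omega<-0.84$, which were classified as stable in Ref.~\cite{MM} for $\mu=0.5$, $\varepsilon=0$, $k=1$. This does not conflict with simulations in a finite domain over a finite time, because $g_n$ decreases faster than any power of $|n|$.

The relevant question is therefore how small $\gamma$ can be. Let $e$ be the upper edge of an open gap. We call the gap \emph{nonresonant} if $4e/k\notin\mathbb Z$ and $e'+e''\ne2e$ for all pairs of edges $(e',e'')\ne(e,e)$. Let $\varphi$ be the real Bloch function at $e$, with $\langle|\varphi|^2\rangle=1$. Write the adjacent dispersion law as $e+dq^2+O(q^4)$, where $d>0$, and put
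\[
\Gamma=\tfrac34\langle|\varphi|^4\rangle,\qquad A(X)=\sqrt{2/\Gamma}\,\operatorname{sech}(X/\sqrt d).
\]

\begin{theorem}\label{T2}
(a) Fix any $k>0$. All open gaps are nonresonant for almost every $(\mu,\varepsilon)$. If $\varepsilon=0$, this holds for all but countably many $\mu$.

(b) Each nonresonant gap contains a continuous family of GSs with $\omega=e-\delta^2$, $0<\delta<\delta_0$, such that
\[
\Phi=\delta A(\delta x)\varphi(x)+o(\delta),\qquad
E=\big(4\sqrt d/\Gamma+o(1)\big)\delta,\qquad \gamma\le e^{-c/\delta}.
\]
\end{theorem}

The constants depend on the gap and on the grating. In a modulated grating, the two theorems together give
\begin{equation}\label{two}
0<\gamma\le e^{-c/E}
\end{equation}
for small $E$, while the intrinsic dispersion time of the soliton is only of order $E^{-2}$. Each family covers all small values of $E$. Hence, for any finite set of nonresonant gaps, solitons obeying Eq.~(\ref{two}) exist in all of them at the same energy. Generically, this includes gaps $+1$ and $\pm2$ at $k=1$, as well as arbitrarily strong reflectivity modulation.

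\section{The instability induced by remote bandgaps}

A signal whose frequency lies in a remote gap is confined by the two halves of the grating, as in a phase-shifted distributed-feedback laser \cite{Haus}. Whenever it crosses the soliton, four-wave mixing multiplies its amplitude by a factor $T$ with $|T|\ge1$, and the idler escapes. We will see that a growing mode exists if $|T|>1$ and $\Im T\ne0$. A related amplification of short waves by Dirac solitons is known to destabilize simulations in periodic boxes \cite{Lakoba}. Condition (\ref{hyp}) is assumed throughout this section.

\subsection{The number of bandgaps}

\begin{lemma}\label{L1}
Infinitely many gaps are open.
\end{lemma}

\begin{proof}
We use the polynomial matrix familiar from finite-gap theory. Suppose that $\tau^2-1=\mathcal P(z)\Delta(z)^2$, where $\mathcal P$ is a monic polynomial of degree $2l$ and the entire function $\Delta$ has simple zeros at the closed gaps. Let $M(x,z)$ be the monodromy matrix starting at $x$. The traceless matrix $(M-\tau)/\Delta$ is entire in $z$. By Eq.~(\ref{Masym}) it is $O(|z|^l)$ on the circles $|z|=(j+\frac12)k/2$, and is asymptotic to $z^l\sigma_3$ as $z\to i\infty$, for a suitable sign of $\Delta$. Hence it is a polynomial.

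Denote its entries $11$, $12$, $21$ by $f_0,f_+,f_-$. The equation $M_x=\cA M-M\cA$ and the value of the determinant give
\[
\pm(z+m)f_\pm=\kappa f_0-\tfrac i2f_\pm',\qquad f_0^2+f_+f_-=\mathcal P .
\]
By induction, the coefficients of $z^{l-j}$ are trigonometric polynomials of degree at most $j$. Put $z=\zeta\cos kx$ and let $x\to i\infty$. Then $f_{0,\pm}/\cos^lkx$ tend to polynomials $\hat f_{0,\pm}(\zeta)$, which satisfy
\[
\pm(\zeta+\mu)\hat f_\pm=-\varepsilon\hat f_0,\qquad
\hat f_0^2\,[(\zeta+\mu)^2-\varepsilon^2]=\zeta^{2l}(\zeta+\mu)^2 .
\]
For $\varepsilon\ne0$ this is impossible, as the bracket is not a square. For $\varepsilon=0$ we have $\hat f_0=\zeta^l$, and the degree bounds for $f_\pm$ improve by one. The limit of $f_+/\cos^{l-1}kx$ is then a polynomial equal to $\zeta^l/(\zeta+\mu)$, which is impossible for $\mu\ne0$.
\end{proof}

\subsection{Passage of high-frequency waves through the soliton}

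In terms of $Y_1=(a_1,b_2)$ and $Y_2=(a_2,b_1)$, Eqs.~(\ref{eig}) become
\begin{equation}\label{Y}
Y_1'=(i\lambda+P)Y_1+QY_2,\qquad Y_2'=Q^*Y_1+(-i\lambda+P^*)Y_2,
\end{equation}
\[
P=i\sigma_3\begin{pmatrix}h+2UV&U^2/2\\V^2/2&h+2UV\end{pmatrix},\qquad
Q=i\sigma_3\begin{pmatrix}\kappa+U^2&UV\\UV&\kappa+V^2\end{pmatrix},
\]
where $*$ is the entrywise complex conjugation.

Set $\alpha=\nu_0/3$. We work in the Banach algebra of matrices $f=f^0+f^1$, with $f^0$ diagonal and $L$-periodic, and with the norm
\[
\|f\|=\sup|f^0|+\sup e^{6\alpha|\Re x|}|f^1| .
\]
The superscript $0$ thus refers to the grating without the soliton. The local existence theorem for Eq.~(\ref{stat}), applied in complex $x$, shows that $P,Q,P^*,Q^*$ extend holomorphically, with finite norms, to a strip around the real axis.

The relation $Y_2=RY_1$ is preserved by Eqs.~(\ref{Y}) if
\begin{equation}\label{Ric}
R'+2i\lambda R=\mathcal R(R)\equiv Q^*+P^*R-RP-RQR .
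\end{equation}
In that case $Y_1=e^{i\lambda x}\Theta\Xi$ is a matrix solution, where
\begin{equation}\label{Xi}
B=P+QR,\qquad \Theta=\exp\int_0^xB^0,\qquad
\Xi'=\Theta^{-1}(B-B^0)\Theta\,\Xi,\qquad \Xi(+\infty)=I .
\end{equation}
We define $D[R]=\Xi(-\infty)$ by these formulas for any $R$ of small norm. Since $P^0$ is imaginary, $|\Theta^{\pm1}|\le e^{\alpha|x|}$, and the coefficient in the equation for $\Xi$ is $O(e^{-4\alpha|x|})$. Hence $D[R]$ is bounded, holomorphic and Lipschitz in a small ball.

For $\Im\lambda\ge K$, with $K$ large, Eq.~(\ref{Ric}) has a small solution $R(\lambda)$. It is the fixed point of the contraction
\begin{equation}\label{contr}
R\mapsto-\int_0^\infty e^{2i\lambda y}\,\mathcal R(R)(x+y)\,dy .
\end{equation}
The matrix $D(\lambda)=D[R(\lambda)]$ is bounded and holomorphic in this half-plane.

Near the real axis we use the approximations
\[
R_0=0,\qquad R_{j+1}=(\mathcal R(R_j)-R_j')/(2i\lambda),
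\]
which are polynomials in $1/\lambda$. As in Neishtadt's averaging \cite{Neishtadt}, fix $N$ and shrink the strip in $N+1$ equal steps. By the Cauchy inequality, each step multiplies the bound on $R_{j+1}-R_j$ by at most $CN/|\lambda|$. Increasing $K$, we find for $|\lambda|\ge KN$ that
\begin{equation}\label{res}
\|R_N\|\le C/|\lambda|,\qquad
\|R_N'+2i\lambda R_N-\mathcal R(R_N)\|\le C(KN/|\lambda|)^N,
\end{equation}
with $C$ and $K$ independent of $N$. The matrix $D^{(N)}(\lambda)=D[R_N]$ is uniformly bounded and holomorphic for $|\lambda|\ge KN$, including infinity. Comparing $R_N$ with the fixed point of (\ref{contr}) gives
\begin{equation}\label{Gev}
|D-D^{(N)}|\le C(KN/|\lambda|)^N\qquad(\Im\lambda\ge K,\ |\lambda|\ge KN).
\end{equation}
This implies a uniqueness statement of Watson's type.

\begin{lemma}\label{L2}
Let $G$ be a polynomial in the matrix entries, with $G(D(\lambda))\not\equiv0$. There are an integer $j\ge0$ and $G_j\ne0$ such that $G(D^{(N)})=G_j\lambda^{-j}+O(\lambda^{-j-1})$ for every $N>j$, as $\lambda\to\infty$ in any direction.
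\end{lemma}

\begin{proof}
By Eq.~(\ref{Gev}), the Taylor coefficients of $G(D^{(N)})$ at infinity of orders below $N$ do not depend on $N$. Suppose that all of them vanish. The Schwarz lemma then gives $|G(D^{(N)})|\le C(KN/|\lambda|)^N$, and the same bound holds for $G(D)$. Taking for $N$ the integer part of $|\lambda|/(2K)$, we get $|G(D)|\le Ce^{-c|\lambda|}$ in the half-plane. But a nonzero bounded holomorphic function has a convergent logarithmic integral $\int\log|G|\,(1+y^2)^{-1}dy$ along the boundary $\lambda=y+iK$. This is a contradiction.
\end{proof}

Now fix $N\ge3$, and write $f^\sharp(\lambda)=f(\lambda^*)^*$. By Eq.~(\ref{res}), we have
\begin{equation}\label{Z}
Y=\begin{pmatrix}I&R_N^\sharp\\R_N&I\end{pmatrix}Z,\qquad
Z'=\big[\diag(i\lambda+B,\,-i\lambda+B^\sharp)+O(\lambda^{-N})\big]Z,
\end{equation}
where $B=P+QR_N$ and the error is measured blockwise in the above norm.

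Let $\Psi(x)$, with $\Psi(0)=I$, be the fundamental matrix of the periodic part of this system. For $|\Im\lambda|\le\alpha$ and large $|\lambda|$, Duhamel's formula shows that $\Psi^{\pm1}$ differ from $\diag(e^{i\lambda x}\Theta,e^{-i\lambda x}\Theta^\sharp)^{\pm1}$ by $O(\lambda^{-N}e^{2\alpha|x|})$. Put $Z=\Psi\eta$. The coefficient in the equation for $\eta$ is $O(e^{-2\alpha|x|})$. Up to $O(\lambda^{-N}e^{-2\alpha|x|})$, it is block diagonal, with the blocks given by Eq.~(\ref{Xi}) and its $\sharp$-conjugate. Therefore
\begin{equation}\label{S}
\eta(-\infty)=\big[\diag(D^{(N)},D^{(N)\sharp})+O(\lambda^{-N})\big]\,\eta(+\infty),
\end{equation}
with a holomorphic remainder.

For real $\lambda$, Eqs.~(\ref{Y}) conserve the flux $Y_1^\dagger\sigma_3Y_1-Y_2^\dagger\sigma_3Y_2$. Evaluating it on the two limiting solutions in Eq.~(\ref{S}), we obtain
\[
D^{(N)\dagger}JD^{(N)}=J+O(\lambda^{-N}),\qquad J=\sigma_3\big(I-R_N^0(0)^\dagger R_N^0(0)\big).
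\]
Define $T=\big((D^{(N)})^{-1}\big)_{11}$. Up to errors $O(\lambda^{-N})$, and with the superscript $(N)$ omitted, it follows that
\begin{equation}\label{T}
T=D_{11}^*,\qquad |T|^2-1=(1+O(\lambda^{-2}))|D_{21}|^2,\qquad
2|\Im T|=|D_{11}\det D-D_{22}| .
\end{equation}

\subsection{Remote bandgaps and their mirror images}

The periodic part of $R_N$ begins with $-\kappa\sigma_3/(2\lambda)+(2h\kappa-i\kappa'\sigma_3)/(4\lambda^2)$. Consequently $i\lambda+\langle B^0\rangle=i\diag(q_+,q_-)+O(\lambda^{-3})$, where
\begin{equation}\label{q}
q_\pm=\lambda-\frac{\langle\kappa^2\rangle}{2\lambda}\pm\left(\omega+\frac{\langle h\kappa^2\rangle}{2\lambda^2}\right),\qquad
\langle h\kappa^2\rangle=\omega\left(1+\frac{\varepsilon^2}2\right)-\mu\varepsilon\ne0 .
\end{equation}
The matrix $\Psi(L)$ splits into a signal block (components $1,3$) and an idler block (components $2,4$), which are similar to $M(\omega\pm\lambda)$. Near gap $n$ we write each block as
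\begin{equation}\label{block}
(-1)^n\begin{pmatrix}\hat\tau+is&\beta\\ \beta^\sharp&\hat\tau-is\end{pmatrix},\qquad
\hat\tau^2+s^2-\beta\beta^\sharp=1 .
\end{equation}
Here $\beta$ and $\partial_\lambda\beta$ are $O(n^{-N})$, the functions $\hat\tau,s$ are real for real $\lambda$, and $\hat\tau+is=(-1)^ne^{iLq_\pm}+O(n^{-3})$. The gaps are given by $|s|<|\beta|$.

For the signal, $s$ has a real zero $\lambda_n^0$, at which $Lq_+=n\pi+O(n^{-3})$ and $\partial_\lambda s=L+o(1)$. Thus gap $n$ is open exactly when $\beta(\lambda_n^0)\ne0$, and
\[
g_n=(2/L+o(1))\,|\beta(\lambda_n^0)|=O(n^{-N}).
\]
Take an open gap, and consider a disk $|\lambda-\lambda_n^0|\le Cg_n$ with any fixed $C$.

In this disk, Eq.~(\ref{q}) gives $|\sin Lq_-|\ge cn^{-2}$. Hence the eigenvectors of the idler block are holomorphic and equal the coordinate vectors up to $O(n^{2-N})$. For a solution of Eq.~(\ref{lin}) that decays at $+\infty$, we have
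\[
|u|^2-|v|^2=2\Im z\int_x^\infty|\psi|^2 .
\]
So, for $\Im\lambda>0$, the idler eigenvector close to component $2$ decays at $+\infty$, and the one close to component $4$ decays at $-\infty$. Moreover, on the real interval $\mathcal J_n$ where $\omega+\lambda$ lies in gap $n$, the mirror frequency $\omega-\lambda$ lies strictly inside a band.

For the signal, $\beta=\beta(\lambda_n^0)(1+O(n^{-N}))$ in the disk. With $\varrho=(\beta\beta^\sharp)^{1/2}$, the function $s/\varrho$ is real on the real axis and has derivative $(2+o(1))/g_n$. For $w$ in a fixed compact subset of $\mathbb C\setminus\{0\}$, the equation $s/\varrho=(w+1/w)/2$ therefore defines a holomorphic function $\lambda(w)$, with
\begin{equation}\label{Imw}
\Im\lambda(w)=\big(\tfrac14+o(1)\big)\,g_n\,(1-|w|^{-2})\Im w .
\end{equation}
The eigenvectors of the signal block are
\begin{equation}\label{vec}
(1,r)\quad\text{and}\quad(1,w^2r),\qquad r=-i\varrho/(\beta w).
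\end{equation}
Their eigenvalues are $(-1)^ne^{\pm\chi}$, where $\chi$ is small and $\sinh\chi=i\varrho(w-1/w)/2$. If $\Im w\gg|n|^{-N}$, then $\Re\chi<0$. In that case the first vector decays at $+\infty$ and the second at $-\infty$.

\subsection{The gain and the phase shift do not vanish}

\begin{lemma}\label{L3}
Neither $D_{11}\det D-D_{22}$ nor $D_{21}$ vanishes identically in $\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: continuation of $D$.} Let $\varphi_a^\pm$ and $\varphi_b^\pm$ be the Floquet solutions at $z=\omega+\lambda$ and $z=\omega-\lambda$ that decay at $\pm\infty$, with exponents $\nu_a,\nu_b$. Suppose that $|\nu_a-\nu_b|<\nu_0$. This holds on the positive imaginary axis, and for all large $\lambda$ in the upper half-plane.

Since $W=O(e^{-2\nu_0|x|})$, the Volterra equation gives unique solutions $F_a,F_b$ of Eqs.~(\ref{eig}) that differ from $(\varphi_a^+,0)$ and $(0,\varphi_b^+)$ by $o(e^{-\max(\nu_a,\nu_b)x})$ as $x\to+\infty$. Expand them in the four Floquet solutions. The coefficients of $\varphi_a^+,\varphi_b^+$ have derivatives $O(e^{-\nu_0|x|})$, so their limits at $-\infty$ form a matrix holomorphic in $\lambda$. For $\Im\lambda\ge K$, the solutions $F_a,F_b$ are the columns of $e^{i\lambda x}(\Theta\Xi,R\Theta\Xi)$, and this matrix is $D(\lambda)$. (We normalize the first component of $\varphi_a^+(0)$ and the second component of $\varphi_b^+(0)$ to one.) The construction extends across $\lambda=0$, and across $\mathcal J_n$ for large $|n|$.

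\emph{Step 2: the first function.} At $\lambda=0$, Eqs.~(\ref{eig}) have the localized solution $(\Phi,-\Phi)$, so $\det D(0)=0$. For imaginary $\lambda$, the symmetry $(a,b)\to(\sigma_1b^*,\sigma_1a^*)$ gives $D_{22}=D_{11}^*$. Also $D_{11}\not\equiv0$, by Eqs.~(\ref{Gev}) and (\ref{T}). The identity $D_{11}\det D\equiv D_{22}$ would thus imply $|\det D|=1$ on the imaginary axis, contradicting $\det D(0)=0$.

In the remaining steps we assume $D_{21}\equiv0$, and derive a contradiction from the tail of the soliton.

\emph{Step 3: cancellation of resonances.} Let $[f,g]=f_1g_2-f_2g_1$ and $(a,b)=F_a$, and put
\[
I_\pm(\lambda)=\int_{-\infty}^\infty[\varphi_b^\pm,\,i\sigma_3W(a+2b)]\,dx .
\]
These integrals converge for $0<\Im\lambda<\nu_0/2$ and large $|\Re\lambda|$, and continue across $\mathcal J_n$. The integrands equal $[\varphi_b^\pm,b]'$. Hence $I_-$ is a multiple of $D_{21}$, and vanishes. On $\mathcal J_n$, the solution $F_a$ is real up to a constant factor, while $\varphi_b^+$ is proportional to $\sigma_1(\varphi_b^-)^*$. So $I_+=0$ there as well. By Lemma~\ref{L1}, $I_+\equiv0$ in at least one of the two half-strips.

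As $x\to-\infty$, variation of constants in Eq.~(\ref{stat}) gives $\Phi=\Phi_\infty+O(e^{3\nu_0x})$, where $\Phi_\infty$ is a nonzero real Floquet solution. Thus $W=W_\infty+O(e^{4\nu_0x})$, with $W_\infty=W[\Phi_\infty]$. In the wider half-strip $0<\Im\lambda<3\nu_0/2$, the source terms $Wa,Wb$ are integrable at $-\infty$. Variation of constants and $D_{21}=0$ then show that $F_a-D_{11}(\varphi_a^+,0)$ is bounded for $x\le0$.

It follows that $I_+$ is the sum of a function holomorphic in the wider half-strip and of $D_{11}\mathcal O$, where
\begin{equation}\label{O}
\mathcal O(\lambda)=\int_{-\infty}^0[\varphi_b^+,i\sigma_3W_\infty\varphi_a^+]\,dx
=\frac1{\varpi(\lambda)-1}\int_0^L[\varphi_b^+,i\sigma_3W_\infty\varphi_a^+]\,dx .
\end{equation}
Here $\varpi$ is the factor acquired by the integrand over a period, so $|\varpi|=e^{(2\nu_0-\nu_a-\nu_b)L}$. The last expression continues $\mathcal O$ meromorphically. Its large poles can lie only at $|\Im\lambda|=\nu_0+o(1)$.

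At such points of the half-strip $D_{11}\ne0$, for otherwise $F_a$ would be bounded on $\mathbb R$. Bounded solutions do not exist there: the propagator of $P$ is uniformly bounded, so $\diag(i\lambda+P,-i\lambda+P^*)$ has an exponential dichotomy on $\mathbb R$, which survives the $O(1/\lambda)$ perturbation in Eq.~(\ref{Z}).

Hence $I_+\equiv0$ implies that $\mathcal O$ has no large poles in one quadrant. The form $[f,\sigma_3W_\infty g]$ is symmetric and $\Phi_\infty$ is real. The maps $\lambda\to-\lambda$ and $\lambda\to\lambda^*$ therefore carry this conclusion to all quadrants.

\emph{Step 4: a rational function.} Consider the $2\times2$ matrix problem
\begin{equation}\label{X}
\cX'=\cA(\omega-\lambda)\cX-\cX\cA(\omega+\lambda)+i\sigma_3W_\infty,\qquad
\cX(x+L)=e^{2\nu_0L}\cX(x).
\end{equation}
By Cramer's rule, its solution is a ratio of entire functions of exponential type in $\lambda$. For large $\lambda$ we have $\nu_a-\nu_b=o(1)$, so the denominator vanishes only where $\varpi=1$. Of the four components $[\varphi_b^\pm,\cX\varphi_a^\pm]$, only $[\varphi_b^+,\cX\varphi_a^+]$ can be singular there, and its value at $x=0$ is $\mathcal O$. By Step 3, $\cX$ has finitely many poles.

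The homogeneous part of the right-hand side of Eq.~(\ref{X}) contains $\lambda$ only through $-i\lambda(\sigma_3\cX+\cX\sigma_3)$, which acts on the diagonal entries. The terms with $\kappa$ couple the diagonal entries to the off-diagonal ones. Without these terms, the solution operator is $O(1/|\Im\lambda|)$ for the former, and is bounded and independent of $\lambda$ for the latter. By a Neumann series, $\cX$ has a limit along the rays $\arg\lambda=\pm\pi/4,\pm3\pi/4$. The diagonal entries tend to zero, and $y=\lim\cX_{12}$ satisfies
\begin{equation}\label{y}
y'-2ihy=iU^2/2 .
\end{equation}
From here to the end of the proof, $(U,V)$ stands for $\Phi_\infty$.

After multiplication by a polynomial that removes the poles, $\cX$ is entire of order at most one and polynomially bounded on the four rays. By the Phragm\'en--Lindel\"of principle, the product is a polynomial $\sum_{j=0}^l\lambda^j\cX_j(x)$.

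\emph{Step 5: the form of $y$.} Let $\mathbb F$ be the field of rational functions of $e^{ikx}$. Let $\mathcal S$ be the $\mathbb F$-span of $U^2,UV,V^2$, and let $\mathcal M$ be the $\mathbb F$-span of $\mathcal S$ and the entries of all $\cX_j$. Both spaces are finite-dimensional and closed under differentiation. We claim that $\mathcal M=\mathcal S$.

If not, a basis of $\mathcal M/\mathcal S$ satisfies a linear differential system with coefficients in $\mathbb F$. Replace this basis by a nonzero local solution of the same system. This defines a nonzero $\mathbb F$-linear map $\pi$ from $\mathcal M$ to germs of functions, which annihilates $\mathcal S$ and commutes with $d/dx$. Then $\widetilde\cX=\sum\lambda^j\pi(\cX_j)$ is a nonzero solution of the homogeneous differential equation in (\ref{X}). It extends analytically to all $x$ and remains a polynomial in $\lambda$ of degree at most $l$.

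This solution is bounded in $x\in\mathbb R$ when both $\omega\pm\lambda$ lie inside bands. By Lagrange interpolation, it is bounded for every $\lambda$. But for $\lambda\in\mathcal J_n$ no Floquet multiplier of the homogeneous equation has modulus one. Thus $\widetilde\cX$ vanishes on $\mathcal J_n$, and hence identically. This proves the claim, and so
\[
y=y_1U^2+y_2UV+y_3V^2,\qquad y_j\in\mathbb F .
\]

\emph{Step 6: the contradiction.} Suppose first that $U^2,UV,V^2$ are linearly independent over $\mathbb F$. Equations (\ref{lin}) and (\ref{y}) give
\begin{equation}\label{y123}
y_1'-i\kappa y_2=\tfrac i2,\qquad
y_2'-2ihy_2+2i\kappa(y_1-y_3)=0,\qquad
y_3'-4ihy_3+i\kappa y_2=0 .
\end{equation}
Solutions of this system are entire, so the $y_j$ are trigonometric polynomials. The first equation shows that $y_2\ne0$, and the third that $y_3\ne0$. Let $j=\deg y_3$. The sum of these two equations is $(y_1+y_3)'=4ihy_3+i/2$. If $\mu\ne0$, it follows that $\deg y_1=\deg(\kappa y_2)=j+1$. There are three cases.
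\begin{itemize}
\item If $\mu\ne0$ and $\varepsilon\ne0$, then $\kappa y_1$ is the only term of degree $j+2$ in the second equation, which is impossible.
\item If $\mu\ne0$ and $\varepsilon=0$, the same is true of $hy_2$.
\item If $\mu=0$, the third equation gives $\deg y_2<j$, and the second gives $\deg(y_1-y_3)<j$. The leading harmonic of the summed equation then requires $2\omega=\pm jk$, contrary to (\ref{hyp}).
\end{itemize}

Suppose now that $U^2,UV,V^2$ are dependent. The periodic meromorphic function $V/U$ is then algebraic over $\mathbb F$, and hence belongs to $\mathbb F$. So does $U'/U$. Since $\Phi_\infty$ is entire and bounded by $\exp(Ce^{k|\Im x|})$ in a period strip, it has the form
\[
\Phi_\infty=\exp\big(\nu_0x+\beta_+e^{ikx}+\beta_-e^{-ikx}\big)\sum_{|j|\le l}\Phi_je^{ijkx},\qquad\Phi_l\ne0 .
\]
Here $j$ runs over integers or half-integers, and the range is symmetric because $\Phi_\infty$ is real. Write $\cA(\omega)=\cA_0+\cA_1\cos kx$, so that
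\[
\cA_1^2=\varepsilon^2-\mu^2,\qquad \cA_0\cA_1+\cA_1\cA_0=-2(\omega\mu+\varepsilon).
\]
With $\Lambda=2ik\beta_+$, the two highest harmonics of Eq.~(\ref{lin}) are
\[
\cA_1\Phi_l=\Lambda\Phi_l,\qquad
(\nu_0+ikl-\cA_0)\Phi_l=\tfrac12(\cA_1-\Lambda)\Phi_{l-1}.
\]
Thus $\Lambda^2=\varepsilon^2-\mu^2$. Applying $\cA_1+\Lambda$ to the second relation gives
\[
\Lambda(\nu_0+ikl)=-(\omega\mu+\varepsilon).
\]
A nonzero imaginary $\Lambda$ contradicts $\nu_0>0$. So does $\Lambda=0$, for then $\cA(\omega)=\kappa\cA_0$ with $\cA_0^2=0$. If $\Lambda$ is real and nonzero, then $\varepsilon\ne0$ and $l=0$, so $V/U$ is a nonzero constant. In this case $y=\tilde yU^2$, where $\tilde y\in\mathbb F$ obeys $\tilde y'+2i(V/U)\kappa\tilde y=i/2$. Such a $\tilde y$ must be a trigonometric polynomial, which is impossible because multiplication by $\kappa$ raises the degree.
\end{proof}

\subsection{The unstable eigenvalues}

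We now complete the proof of Theorem~\ref{T1}. Let $T_n=T(\lambda_n^0)$. By Lemmas \ref{L2} and \ref{L3} and Eq.~(\ref{T}), there are integers $p_1,p_2\ge0$ and constants $C_1,C_2>0$ such that
\begin{equation}\label{Tn}
|T_n|^2-1=(C_1+o(1))|n|^{-2p_1},\qquad |\Im T_n|=(C_2+o(1))|n|^{-p_2},
\end{equation}
for every $N>p+2$, where $p=2p_1+p_2$. Fix such an $N$.

We seek a solution whose signal part is proportional to the first vector in (\ref{vec}) at $+\infty$ and to the second at $-\infty$. Its idler part must lie along the eigenvector close to component $2$ at $+\infty$, and along the one close to component $4$ at $-\infty$.

Omit the errors $O(n^{2-N})$ and the superscript $(N)$ for a moment. Then $\eta(+\infty)=(x_1,x_2,rx_1,0)$, and by Eq.~(\ref{S}) the conditions at $-\infty$ are
\[
D_{21}x_1+D_{22}x_2=0,\qquad D_{11}^\sharp x_1=w^2(D_{11}x_1+D_{12}x_2).
\]
Their determinant is proportional to $w^2-D_{11}^\sharp D_{22}/\det D$. The quantities $|r|$ and $|\det D|$ are bounded above and below. Restoring the errors, we find that the exact solvability condition is a holomorphic equation
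\[
w^2-T_n^2+O(n^{2-N})=0 .
\]
By Rouch\'e's theorem it has a root $w_n=\pm T_n+O(n^{2-N})$, where we choose the sign that makes $\Im w_n>0$. Equations (\ref{Imw}) and (\ref{Tn}) give, for $\lambda_n=\lambda(w_n)$,
\begin{equation}\label{gain}
\Im\lambda_n=\big(\tfrac14+o(1)\big)\,g_n\,(1-|T_n|^{-2})\,|\Im T_n|>0 .
\end{equation}
Since $T_n$ has a finite limit, this is Eq.~(\ref{rate}).

By Section 3.3, the selected Floquet solutions decay at the respective infinities. So do the remainders, because $\eta-\eta(\pm\infty)=O(e^{-2\alpha|x|})$, while $\Psi=O(e^{\alpha|x|})$ at $\lambda=\lambda_n$. Hence $\lambda_n$ is an eigenvalue.

Finally, in the frame rotating with frequency $\omega$, the time-one map of Eqs.~(\ref{CME}) is smooth near $\Phi$ in $H^1$ and commutes with phase rotations. It induces a smooth map on a local section transverse to the phase orbit. The derivative of this map at $\Phi$ has the eigenvalue $e^{-i\lambda_n}$, of modulus greater than one. A fixed point of a $C^2$ map in a Banach space is unstable if the spectral radius of the derivative exceeds one \cite[Theorem 5.1.5]{Henry}. This proves the orbital instability. \qed

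\section{Long-lived solitons in all bandgaps}

\subsection{The absence of resonances}

We first prove Theorem~\ref{T2}(a). For a real solution of Eq.~(\ref{lin}), the phase $\theta=\arg u$ obeys $\theta'=z+m+\kappa\cos2\theta$. As $m$ and $\kappa$ are even, the two edges of gap $n$ are determined by
\[
\theta(0)\in\{0,\pi/2\},\qquad \theta(L/2)-\theta(0)=n\pi/2 .
\]
Since $\partial_z\theta(L/2)>0$, each edge is an analytic function of $(\mu,\varepsilon)$.

At $\mu=\varepsilon=0$ the edge equals $nk/2+\chi_n$, where
\[
\chi_n=\pm\big(\sqrt{1+n^2k^2/4}-|n|k/2\big).
\]
The sign is that of $n$, and both signs occur for $n=0$. For $\varepsilon=0$ and $\mu\to\infty$, the edge tends to $nk/2$. Indeed, $\theta-(\mu/k)\sin kx$ has a bounded derivative, so $\int_0^{L/2}\cos2\theta\,dx\to0$. In particular, no edge is constant on the line $\varepsilon=0$.

Suppose that edges of gaps $j\ge l$ and $n$ satisfy $e'+e''=2e$ identically on this line. Then $j+l=2n$ and $\chi_j+\chi_l=2\chi_n$. By symmetry we may take $\chi_n>0$. If $j>n$, then $0<\chi_j<\chi_n$, which forces $\chi_l>0$. Strict convexity then gives $\chi_j+\chi_l>2\chi_n$, a contradiction. Thus $j=l=n$, and for the upper edge of an open gap this means $e'=e''=e$.

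Each of the countably many resonance conditions is therefore the vanishing of an analytic function that is not identically zero on the line $\varepsilon=0$. This proves (a).

\subsection{Construction of the solitons}

The reduction to the envelope equation near a band edge is well known \cite{DU,IW}. We need a version with exponential weights in the quasimomentum. Write
\[
f(x)=\int_{-k/2}^{k/2}e^{iqx}\tilde f(q,x)\,dq,\qquad \xi=q/\delta,
\]
where $\tilde f(q,\cdot)$ is periodic or antiperiodic, like $\varphi$. For quadratic quantities such as $W$ it is periodic. The operator $H$ acts as $H_q=H+q\sigma_3$, and products become convolutions modulo $k$. With the convention $F(X)=\int e^{i\xi X}\hat F\,d\xi$, the transform $\hat F(\xi)\varphi$ corresponds to $\delta F(\delta x)\varphi$, provided that $\hat F$ vanishes for $|q|>k/2$.

Let $\Pi$ be the orthogonal projector onto $\varphi$. The eigenvalue $e$ of $H_0$ is simple, and $e\notin\spec H_q$ for $q\ne0$. Perturbation theory gives
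\begin{equation}\label{resolv}
\delta^2(H_q-\omega)^{-1}=\frac{\Pi}{1+d\xi^2}+O\left(\frac{\delta}{1+|\xi|}\right),
\end{equation}
in both the uniform and the mean-square norms in $x$. Put $s_0=\pi\sqrt d/8$, so that $\hat A=O(e^{-4s_0|\xi|})$, and define
\[
\|f\|_\delta=\sup_{q,x}\,(1+\xi^2)e^{s_0|\xi|}\,|\tilde f(q,x)| .
\]
Then $\|fg\|_\delta\le C\delta\|f\|_\delta\|g\|_\delta$, $\ \sup|f|\le C\delta\|f\|_\delta$, and $\|f\|_{L^2}\le C\delta^{1/2}\|f\|_\delta$.

The reflection $\psi(x)\to\sigma_1\psi(-x)$ commutes with $H$. We call a field even if it has the same parity as $\varphi$, and odd if it has the opposite parity. We solve
\[
\mathcal F(\Phi)\equiv\Phi-(H-\omega)^{-1}W[\Phi]\Phi=0
\]
among real even fields, starting from $\tilde\Phi_0=\hat A(\xi)\varphi$ on $|q|\le k/2$. Since $A-dA''=\Gamma A^3$, Eq.~(\ref{resolv}) gives $\|\mathcal F(\Phi_0)\|_\delta=o(1)$. Truncation and reduction modulo $k$ affect only the terms with $|q_1|+|q_2|+|q_3|\ge k/2$, which are exponentially small. The second derivative of $\mathcal F$ is uniformly bounded on bounded sets, and $\mathcal F'=I-3(H-\omega)^{-1}W$.

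By Eq.~(\ref{resolv}), the operator $(H-\omega)^{-1}W[\Phi_0]$ differs by $o(1)$ from the truncation to $|q|\le k/2$ of
\[
\mathcal K\tilde f=\frac{\Pi}{1+d\xi^2}\int_{-\infty}^\infty\widehat{A^2}(\xi-\xi')\,W[\varphi]\,\tilde f(\xi')\,d\xi' .
\]
Here the terms reduced modulo $k$ are exponentially small if $|q|<k/4$, and carry a factor $O(\delta^2)$ otherwise. The operator $\mathcal K$ does not depend on $\delta$. It is compact in the weighted space on the whole $\xi$-axis, and its truncations converge to it in norm.

The null vectors of $I-3\mathcal K$ and $I-\mathcal K$ have the form $\hat F\varphi$, where $F$ is annihilated, respectively, by
\[
\ell_+=1-d\,\partial_X^2-3\Gamma A^2,\qquad \ell_-=1-d\,\partial_X^2-\Gamma A^2 .
\]
These kernels are spanned by $A'$ and $A$. So $I-3\mathcal K$ is invertible on even fields, and $I-\mathcal K$ on odd ones. The contraction principle yields a locally unique solution with $\|\Phi-\Phi_0\|_\delta=o(1)$. It is continuous in $\delta$ by the implicit function theorem, and has the profile and energy stated in Theorem~\ref{T2}.

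We also need three auxiliary fields. Put $\cL_+=H-\omega-3W$ and $\cL_-=H-\omega-W$. Define $\Phi_1$ by $\tilde\Phi_1=i\xi\tilde\Phi$. Multiplication by $i\xi$ commutes with $H$. It obeys the Leibniz rule on the cubic term in Eq.~(\ref{stat}), except where $|q_1+q_2+q_3|>k/2$. Therefore
\begin{equation}\label{transl}
\|\cL_+\Phi_1\|_{L^2}\le e^{-c_1/\delta}
\end{equation}
for some $c_1>0$. The invertibility just proved allows us to define the even field $\Phi_+=\delta^2\cL_+^{-1}\Phi$ and the odd field $\Phi_-=\delta^2\cL_-^{-1}\Phi_1$. By Eq.~(\ref{resolv}), their transforms are $\hat A_\pm\varphi+o(1)$ in the norm $\|\cdot\|_\delta$, where
\[
A_+=\ell_+^{-1}A=-\tfrac12(A+XA'),\qquad A_-=\ell_-^{-1}A'=-XA/(2d).
\]

\subsection{The bound on the growth rate}

Suppose that, along a sequence $\delta\to0$, there are eigenvalues with $|\Im\lambda|\ge e^{-c/\delta}$, where $c$ is a small constant chosen below. From now on, norms and inner products are those of $L^2$. Multiply Eqs.~(\ref{eig}) by $a$ and $b$, add them, and take the imaginary part. This gives
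\begin{equation}\label{Krein}
\|a\|=\|b\| .
\end{equation}
Let $\eta_0$ be a quarter of the width of the gap. We exclude three ranges of $\lambda$.

\emph{(i) $|\lambda|\ge\eta_0$.} Sums of two edges accumulate only at multiples of $k/2$. In a nonresonant gap, $|e'+e''-2e|$ is therefore bounded below for $(e',e'')\ne(e,e)$. It follows that, for some fixed $\eta>0$, one of the points $\omega\pm\lambda$ is at distance at least $4\eta$ from all edges. By symmetry, let it be $\omega-\lambda$.

Let $\mathcal Z=\{0,\pm k/2\}$. If $\dist(q,\mathcal Z)\le2\eta$, the spectrum of $H_q$ lies within $2\eta$ of the edges. Since $W=O(\delta^2)$, the part of $b$ carried by these $q$ has norm $O(\delta^2)\|a\|$.

To treat the other $q$, let $\rho(q)$ be the mean-square norm of $(\tilde a,\tilde b)$ in $x$. We have $|\tilde W|\le C\delta e^{-s_0|q|/\delta}$, so Eqs.~(\ref{eig}) imply
\begin{equation}\label{conv}
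\rho(q)\le C\delta\,\mathcal G(q)\int e^{-s_0|q-q'|/\delta}\rho(q')\,dq',\qquad
\mathcal G(q)=\sum_\pm\frac1{\dist(\omega\pm\lambda,\spec H_q)},
\end{equation}
with distances in $q$ taken modulo $k$.

The band functions $z(q)$ satisfy $\tau(z)=\pm\cos qL$, and $\tau'$ is bounded on the real axis by Eq.~(\ref{Masym}). Hence $|z'(q)|$ is bounded below for $\dist(q,\mathcal Z)\ge\eta$, uniformly over all bands. Only a bounded number of bands meet any unit interval. Thus
\[
\int_{\dist(q,\mathcal Z)\ge\eta}\mathcal G\,dq\le C\big(1+\log_+|\Im\lambda|^{-1}\big)\le C(1+c/\delta).
\]

Put $\vartheta(q)=\max(\dist(q,\mathcal Z)-\eta,0)$ and $\mathcal I=\int e^{s_0\vartheta/\delta}\rho\,dq$. As $\vartheta$ has Lipschitz constant one, Eq.~(\ref{conv}) gives
\[
e^{s_0\vartheta/\delta}\rho\le C\delta\,\mathcal G\,\mathcal I .
\]
Integration over $\vartheta>0$ yields $\mathcal I\le\int\rho\,dq+C(\delta+c)\mathcal I$. For small $c$ and $\delta$, it follows that $\mathcal I\le C\|a\|$. The same pointwise inequality now gives
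\[
\rho(q)\le Ce^{(c-s_0\eta)/\delta}\|a\|\qquad\text{for }\dist(q,\mathcal Z)\ge2\eta .
\]
With $c<s_0\eta$ we obtain $\|b\|=o(\|a\|)$, contrary to Eq.~(\ref{Krein}).

\emph{(ii) $K_1\delta^2\le|\lambda|\le\eta_0$.} By symmetry, take $\Re\lambda\ge0$. Then $\dist(\omega-\lambda,\spec H)\ge|\lambda|$, so $\|b\|\le C\|a\|/K_1$. This contradicts Eq.~(\ref{Krein}) for a large fixed $K_1$.

\emph{(iii) $|\lambda|\le K_1\delta^2$.} The fields $f=a+b$ and $g=a-b$ satisfy $\cL_+f=\lambda g$ and $\cL_-g=\lambda f$. Normalize them by $\|f\|^2+\|g\|^2=\delta$. By Eq.~(\ref{Krein}),
\begin{equation}\label{zero}
(f,\cL_+f)+(g,\cL_-g)=2\lambda\Re(f,g)=0 .
\end{equation}
Using $\cL_-\Phi=0$ and the definitions of $\Phi_\pm$, we also have
\begin{equation}\label{orth}
(\Phi,f)=0,\qquad(\Phi_+,g)=0,\qquad
(\Phi_-,f)=\delta^2\lambda^{-2}(\cL_+\Phi_1,f)=o(\delta).
\end{equation}
The last estimate follows from Eq.~(\ref{transl}) if $c<c_1/3$.

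Write $(H-\omega)f=\delta^2f_1$, where $\|f_1\|=O(\delta^{1/2})$. Define $F$ by $(1+d\xi^2)\hat F\varphi=\Pi\tilde f_1$ for $|q|\le k/2$, and $\hat F=0$ otherwise. Then $F$ is bounded in $H^2$, and Eq.~(\ref{resolv}) gives
\[
\|f-\delta F(\delta x)\varphi\|=O(\delta^{3/2}),\qquad
(f,(H-\omega)f)=\delta^3\big[(F,F-dF'')+O(\delta)\big].
\]
Averaging the periodic factor $\varphi^\dagger W[\varphi]\varphi$, whose mean is $\Gamma$, we also get $(f,Wf)=\delta^3[\Gamma(F,A^2F)+o(1)]$. Define $G$ from $g$ in the same way. Equations (\ref{zero}) and (\ref{orth}) become
\[
(F,\ell_+F)+(G,\ell_-G)=o(1),\qquad \|F\|^2+\|G\|^2=1+o(1),
\]
\[
|(A,F)|+|(XA,F)|+|(A+XA',G)|=o(1).
\]
This contradicts Weinstein's inequality for the cubic Schr\"odinger soliton \cite{Weinstein}. It states that $(F,\ell_+F)+(G,\ell_-G)$ is bounded below by a positive multiple of $\|F\|^2+\|G\|^2$ when $F\perp A,\,XA$ and $G\perp A+XA'$. Theorem~\ref{T2} is proved. \qed

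\section{Conclusion}

We have determined the stability of quiescent GSs in the infinite chirp-modulated BG at all frequencies but one. Every such soliton has infinitely many unstable eigenvalues, generated by remote bandgaps that act as lossless cavities with the soliton as their amplifier. On the other hand, in a generic superstructure every open bandgap contains solitons whose growth rate is exponentially small in the inverse energy. Long-lived solitons are thus not confined to gaps $0$ and $-1$, and any number of their species can share the same energy.

The modes of Theorem~\ref{T1} extend over distances of at least $1/g_n$, so they are not expected to affect short gratings. Theorem~\ref{T2} is a spectral bound for broad solitons of small amplitude. Estimates of nonlinear lifetimes, an upper bound on the growth rate of the finite-amplitude double-peak solitons, and the frequencies excluded by condition (\ref{hyp}) remain open.

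\end{document}
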